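# A short proof of mass quantization for the Finsler $N$-Liouville equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Li, Ye and Zhou proved that the blow-up masses of $-Q_Nu_n=V_ne^{u_n}$ are integer multiples of an explicit constant. We give a short proof. After rescaling, $e^{u_n}$ has a fixed integrable majorant on the whole Voronoi cell of each concentration point, so the theorem follows by dominated convergence. The proof uses no sup+inf inequality, no induction over clusters of bubbles, and no classification of entire solutions. The only PDE results quoted are Serrin's local estimates. The argument works for every norm that is $C^1$ away from the origin.

## 1. Introduction

Let $N\ge2$, and let $F$ be a norm on $\mathbb R^N$ of class $C^1$ on $\mathbb R^N\setminus\{0\}$. Let
$$\rho(x)=F^0(x)=\max_{F(\xi)\le1}x\cdot\xi$$
be the dual norm. All balls and distances refer to $\rho$. We write $B_r(p)=\{x:\rho(x-p)<r\}$, $B_r=B_r(0)$ and $\kappa=|B_1|$. Put
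$$A(\xi)=F(\xi)^{N-1}\nabla F(\xi),\qquad A(0)=0,\qquad Qu=Q_Nu=\operatorname{div}A(\nabla u),$$
and
$$m_*=N\kappa\Big(\frac{N^2}{N-1}\Big)^{N-1}.$$
A *solution* of $-Qu=f$, with $f\in L^1_{\rm loc}$, is a function $u\in W^{1,N}_{\rm loc}$ such that $\int A(\nabla u)\cdot\nabla\phi=\int f\phi$ for all bounded, compactly supported $\phi\in W^{1,N}$.

**Theorem.** *Let $\Omega\subset\mathbb R^N$ be open. Let $V_n\ge0$ be continuous functions that converge locally uniformly to $V$, and let $u_n$ satisfy*
$$-Qu_n=V_ne^{u_n}\ \text{ in }\Omega,\qquad \int_\Omega e^{u_n}\le M .$$
*Suppose that, for a finite set $S\subset\Omega$ and numbers $\alpha_a>0$,*
$$u_n\to-\infty\ \text{ locally uniformly in }\Omega\setminus S,\qquad V_ne^{u_n}\rightharpoonup\sum_{a\in S}\alpha_a\delta_a\ \text{ as measures}. \tag{1}$$
*Then the following hold for each $a\in S$.*

*(a) The mass $\alpha_a$ is a positive integer multiple of $m_*$.*

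*(b) If $u_n(x)+N\ln\rho(x-a)\le M'$ for all $n$ and all $x$ in a fixed neighbourhood of $a$, then $\alpha_a=m_*$.*

This contains both assertions of the main theorem of Huang, Li, Ye and Zhou [8]. There $F$ is $C^2$ away from the origin, $m_*$ is written $\mathcal C_N\kappa$, and hypothesis (1) is called alternative (iii).

### Previous results

Behaviour (1) is the blow-up case of the alternative of Brezis and Merle [1]. That alternative was extended to $Q_N$ by Wang and Xia [15] for $N=2$ and by Xie and Gong [16] for all $N$.

Quantization was proved by Li and Shafrir [10] for the Laplacian in the plane, by Esposito and Lucia [5] for the $N$-Laplacian, and in [8] for $Q_N$. These proofs follow one scheme, and we know of no other proof in the quasilinear case. Besides selecting the bubbles and using Harnack's inequality, the scheme has three substantial ingredients.

1. **The classification of entire solutions of finite mass.** This is due to Chen and Li [2], Esposito [4], and Ciraolo and Li [3]. The anisotropic result [3] assumes that $F$ is $C^2$ and that $F^2$ is uniformly convex.

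2. **A sup+inf inequality**, going back to Shafrir [14]. In [5, 8] it is proved by a separate blow-up argument. That argument uses the potential estimate of Kilpeläinen and Malý [9], the Brezis–Merle alternative, and the radial symmetry of entire solutions.

3. **An induction on the number of bubbles.** The decay given by the sup+inf inequality is applied on annuli that contain no bubble. One therefore groups the bubbles into clusters, rescales, and merges the clusters one after another.

For the $N$-Laplacian, Esposito and Lucia [6] recently obtained sharp sup+inf and profile estimates under additional assumptions on $V_n$ and on the boundary oscillation of $u_n$.

### What is new

We dispense with all three ingredients.

1. Only the *mass* of an entire solution is needed. Lemma 2 computes it directly by averaging over scales, without finding the solution or its pointwise asymptotics.

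2. The sup+inf inequality is replaced by Lemma 3, which is proved with one test function. Esposito and Lucia [5, §2] observed that their argument would be much simpler if the estimate of [9] were known with the sharp constant. Lemma 3 shows that the sharp constant is elementary once the value at the centre is replaced by the maximum over the inner ball. This weaker statement suffices.

3. The cluster induction is replaced by one pointwise bound, (15). It holds on the whole Voronoi cell of each concentration point, however the other points are placed.

The proof uses neither gradient regularity nor strict convexity of $F$. It therefore covers all $C^1$ norms. These include the $\ell^q$ norms with $1<q<\infty$, which for $q\ne2$ do not satisfy the hypotheses of [3].

Several ideas are borrowed. The selection of concentration points is the standard one [10, 12, 5]. Applying Harnack's inequality to a constant minus the solution comes from [10]. Computing the mass by a Pohozaev identity is as in [3, 4]. Wulff capacities and Pohozaev limits along selected radii are also used by Liu, Tang and Wang [11], for entire solutions with uniformly convex $F^2$.

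## 2. Standard tools

**The norm.** The field $A$ is the gradient of the convex $C^1$ function $F^N/N$. It is continuous, odd and monotone: $(A(\xi)-A(\zeta))\cdot(\xi-\zeta)\ge0$. Moreover
$$A(\xi)\cdot\xi=F(\xi)^N,\qquad |A(\xi)\cdot\zeta|\le F(\xi)^{N-1}F(\zeta),\qquad |x\cdot\xi|\le\rho(x)F(\xi). \tag{2}$$
Wherever $\rho$ is differentiable, hence almost everywhere,
$$x\cdot\nabla\rho=\rho,\qquad F(\nabla\rho)=1,\qquad A(\nabla\rho)=x/\rho. \tag{3}$$
Indeed, choose $\xi$ with $F(\xi)=1$ and $x\cdot\xi=\rho(x)$. The nonnegative function $(y,\zeta)\mapsto\rho(y)F(\zeta)-y\cdot\zeta$ vanishes at $(x,\xi)$. Its gradient vanishes there too, so $\nabla\rho(x)=\xi$ and $\rho(x)\nabla F(\xi)=x$.

In polar coordinates $x=t\theta$, $\theta\in\partial B_1$, we have $dx=N\kappa\, t^{N-1}dt\,d\sigma(\theta)$ for a probability measure $\sigma$. Hence, for $0<s<r$,
$$-\int_{B_r\setminus B_s}\frac{x\cdot\nabla v}{\rho^N}\,dx=N\kappa\int_{\partial B_1}\big(v(s\theta)-v(r\theta)\big)\,d\sigma . \tag{4}$$
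This holds for smooth $v$, and by mollification for continuous $v\in W^{1,N}_{\rm loc}$.

**Morrey's inequality on spheres.** Let $v\in W^{1,N}_{\rm loc}(\mathbb R^N)$ be continuous and let $E(r)=\int_{B_r}F(\nabla v)^N$. Then
$$\big(\operatorname{osc}_{\partial B_r}v\big)^N\le C(N,F)\,rE'(r)\qquad\text{for a.e. }r>0. \tag{5}$$
For Euclidean spheres this is the embedding of $W^{1,N}$ into $C^0$ in dimension $N-1$, also known as Gehring's oscillation lemma [7]. The bi-Lipschitz map $x\mapsto|x|\,x/\rho(x)$ transfers it to the spheres $\partial B_r$.

**Serrin's estimates** [13, Theorems 2, 6 and 8]. These require only that $A(\xi)\cdot\xi\ge c|\xi|^N$ and $|A(\xi)|\le C|\xi|^{N-1}$. Let $-Qv=f$.

* **Continuity.** If $f\in L^q_{\rm loc}$ for some $q>1$, then $v$ is continuous. A family of solutions for which $v$ and $f$ are locally uniformly bounded is locally equicontinuous.
* **Harnack's inequality.** If $v\ge0$ and $|f|\le\Lambda r^{-N}$ in $B_{2r}(z)$, then
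$$\sup_{B_r(z)}v\le H\Big(1+\inf_{B_r(z)}v\Big),\qquad H=H(N,F,\Lambda)\ge1. \tag{6}$$

By Trudinger's embedding, $e^u\in L^q_{\rm loc}$ for all $q<\infty$ whenever $u\in W^{1,N}_{\rm loc}$. So all solutions considered below are continuous.

The next lemma is routine. We include the usual proofs, by Minty's monotonicity trick and by inner variations, to show that they need nothing more from $F$.

**Lemma 1.** *(i) Let $v_n,f_n$ be continuous, with $-Qv_n=f_n$. If $v_n\to v$ and $f_n\to f$ locally uniformly, then $-Qv=f$.*

*(ii) (Pohozaev identity.) Let $-QU=f$ in $\mathbb R^N$, where $f=\lambda e^U$ and $\lambda$ is a constant. For every compactly supported Lipschitz function $\eta$,*
$$\int\Big[\big(A(\nabla U)\cdot\nabla\eta\big)(x\cdot\nabla U)-\tfrac1NF(\nabla U)^N\,x\cdot\nabla\eta\Big]=-\int f\,(N\eta+x\cdot\nabla\eta). \tag{7}$$

*Proof.* (i) Let $0\le\eta\in C_c^\infty$. Testing with $\eta^Nv_n$ and using Young's inequality bounds $\nabla v_n$ in $L^N_{\rm loc}$. So $\nabla v_n\rightharpoonup\nabla v$. Along a subsequence, $A(\nabla v_n)\rightharpoonup b$ in $L^{N/(N-1)}_{\rm loc}$, and $-\operatorname{div}b=f$.

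Testing with $\eta(v_n-v)$ gives $\int\eta A(\nabla v_n)\cdot\nabla(v_n-v)\to0$. Hence, for each $\xi\in\mathbb R^N$,
$$0\le\int\eta\,\big(A(\nabla v_n)-A(\xi)\big)\cdot(\nabla v_n-\xi)\longrightarrow\int\eta\,\big(b-A(\xi)\big)\cdot(\nabla v-\xi).$$
So at almost every point, $(b-A(\xi))\cdot(\nabla v-\xi)\ge0$ for all rational $\xi$, and by continuity for all $\xi$. Take $\xi=\nabla v-t\zeta$ with $\zeta$ arbitrary, divide by $t$, and let $t\downarrow0$. This gives $b=A(\nabla v)$.

(ii) Let $X\in C_c^\infty(\mathbb R^N;\mathbb R^N)$ and $U_t(x)=U(x+tX(x))$ for small $|t|$. By convexity and the equation,
$$\frac1N\int\big[F(\nabla U_t)^N-F(\nabla U)^N\big]\ge\int A(\nabla U)\cdot\nabla(U_t-U)=\int f\,(U_t-U).$$
The first and last expressions vanish at $t=0$ and are differentiable there. For the first, change variables to $y=x+tX(x)$ in the term containing $U_t$. For the last, use that $(U_t-U)/t\to X\cdot\nabla U$ in $L^1$. Their derivatives at $0$ must therefore agree. Since $f\nabla U=\nabla f$, this reads
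$$\int\Big[\sum_{i,j}A_i(\nabla U)\,\partial_iX_j\,\partial_jU-\tfrac1NF(\nabla U)^N\operatorname{div}X\Big]=-\int f\operatorname{div}X .$$
By mollification, the identity holds for compactly supported Lipschitz $X$. Take $X=\eta x$ and use $A(\xi)\cdot\xi=F(\xi)^N$. ∎

## 3. The mass of an entire solution

**Lemma 2.** *Let $\lambda\ge0$. If $U\le0$ solves $-QU=\lambda e^U$ in $\mathbb R^N$ and $e^U\in L^1(\mathbb R^N)$, then $\lambda\int e^U=m_*$.*

*Proof.* Put $f=\lambda e^U$, $m=\int f$, $E(R)=\int_{B_R}F(\nabla U)^N$ and $\omega(R)=\operatorname{osc}_{\partial B_R}U$.

*An energy bound.* Applying (6) to $-U$ gives $\kappa\, e^{H(U(x)-1)}\le\int_{B_1(x)}e^U$. Hence $U\to-\infty$ at infinity.

Let $c=\min_{\partial B_R}U$. Define $\phi=U-c$ in $B_R$ and $\phi=(U-c)_+$ outside $B_R$. The two definitions agree on $\partial B_R$, and $\phi$ has compact support, so $\phi$ is a test function. Since $\phi\le-c$,
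$$E(R)\le\int A(\nabla U)\cdot\nabla\phi=\int f\phi\le-m\min_{\partial B_R}U. \tag{8}$$
As $U$ is not constant, $E(R_0)>0$ for some $R_0$. Thus $m>0$, and we can write $m=N\kappa\gamma^{N-1}$ with $\gamma>0$. We must show that $\gamma=N^2/(N-1)$.

By (5),
$$\int_{R_0}^\infty\Big(\frac{\omega(R)}{E(R)}\Big)^N\frac{dR}R\le C\int_{R_0}^\infty\frac{E'(R)}{E(R)^N}\,dR<\infty .$$
So there is a sequence $R\to\infty$ along which $\omega(R)=o(E(R))$. All limits below are taken along this sequence.

*Averaging over scales.* The formula
$$\langle\varphi\rangle=\frac1{N\kappa\ln R}\int_{B_R\setminus B_1}\varphi\,\frac{dx}{\rho^N}$$
defines an average with respect to a probability measure. Put
$$P=\rho F(\nabla U),\qquad Y=-x\cdot\nabla U,\qquad Z=-\rho^{N-1}A(\nabla U)\cdot\nabla\rho,\qquad\beta=\langle P^N\rangle^{1/N}.$$
By (2) and (3), $|Y|\le P$ and $|Z|\le P^{N-1}$. Hölder's inequality then gives $\langle Y\rangle\le\beta$ and $\langle Z\rangle\le\beta^{N-1}$.

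Let $\eta=\min\{1,(1-\ln\rho/\ln R)_+\}$. Then $\eta\to1$ pointwise. Its gradient is $-\nabla\rho/(\rho\ln R)$ in $B_R\setminus B_1$ and zero elsewhere. Using $\eta$ in the equation and in (7), we get
$$\langle Z\rangle=\frac1{N\kappa}\int f\eta\ \longrightarrow\ \gamma^{N-1}, \tag{9}$$
$$\langle YZ\rangle-\frac{\beta^N}N=\frac1{N\kappa}\int f\,(N\eta+x\cdot\nabla\eta)\ \longrightarrow\ N\gamma^{N-1}. \tag{10}$$

By (4), $-\min_{\partial B_R}U\le\langle Y\rangle\ln R+\omega(R)+C$ with $C$ independent of $R$. Insert this in (8), absorb $\omega(R)=o(E(R))$ on the left, and use $E(R)\ge N\kappa\beta^N\ln R$. We obtain
$$(1-o(1))\,\beta^N\le\gamma^{N-1}\langle Y\rangle+o(1)\le\gamma^{N-1}\beta+o(1). \tag{11}$$
By (9), $\liminf\beta\ge\gamma$. So (11) forces $\beta\to\gamma$, and then $\langle Y\rangle\to\gamma$. Clarkson's inequality for the exponent $N\ge2$ and Jensen's inequality now give
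$$\Big\langle\Big|\frac{Y-\gamma}2\Big|^N\Big\rangle\le\frac{\beta^N+\gamma^N}2-\Big|\frac{\langle Y\rangle+\gamma}2\Big|^N\longrightarrow0 .$$
Therefore $|\langle(Y-\gamma)Z\rangle|\le\beta^{N-1}\langle|Y-\gamma|^N\rangle^{1/N}\to0$, and $\langle YZ\rangle\to\gamma^N$ by (9). Now (10) says that $(1-\frac1N)\gamma^N=N\gamma^{N-1}$. Hence $\gamma=N^2/(N-1)$. ∎

## 4. Mass forces decay somewhere on each sphere

**Lemma 3.** *Let $0<T<r$ and $\gamma>0$. Let $u$ be a continuous solution of $-Qu=f\ge0$ in a neighbourhood of $\overline B_r$. If $\int_{B_T}f>N\kappa\gamma^{N-1}$, then*
$$\min_{\partial B_r}u\le\max_{\overline B_T}u-\gamma\ln\frac rT .$$

*Proof.* Suppose not. Then there is a constant $c$ such that $w=c-\gamma\ln\max\{\rho,T\}$ satisfies $w>u$ on $\overline B_T$ and $w<u$ on $\partial B_r$. For small $\tau>0$, the function
$$\psi=\min\{1,(w-u)_+/\tau\}$$
equals $1$ on $\overline B_T$ and vanishes near $\partial B_r$. Extend it by zero outside $B_r$.

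Almost everywhere in $B_r$, $\nabla\psi$ is a nonnegative multiple of $\nabla w-\nabla u$. So the monotonicity of $A$, together with (3) and (4), gives
$$\int_{B_T}f\le\int A(\nabla u)\cdot\nabla\psi\le\int A(\nabla w)\cdot\nabla\psi=-\gamma^{N-1}\int_{B_r\setminus B_T}\frac{x\cdot\nabla\psi}{\rho^N}=N\kappa\gamma^{N-1}.$$
This contradicts the hypothesis. ∎

## 5. Proof of the theorem

Fix $a\in S$ and write $\alpha=\alpha_a$. Replace $u_n(x)$ by $u_n(a+Rx)+N\ln R$ and $V_n(x)$ by $V_n(a+Rx)$, with $R$ small. We may then assume that $a=0$, that $D:=\overline B_4\subset\Omega$, and that $D\cap S=\{0\}$. By (1),
$$\alpha=\lim_{n\to\infty}\int_{B_1}V_ne^{u_n}.$$
The sequence $\max_De^{u_n}$ is unbounded, since otherwise dominated convergence would give $\alpha=0$.

We pass to subsequences freely, which does not change $\alpha$. The points $p_j$, scales $\mu_j$ and functions $d_k$ below depend on $n$.

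### Step 1. Selecting the concentration points

Put $d_0\equiv1$. Once $p_1,\dots,p_k\in D$ have been chosen, put $d_k(x)=\min_{i\le k}\rho(x-p_i)$.

Start with $k=0$. If $\max_Dd_k^Ne^{u_n}$ is bounded in $n$, stop. Otherwise pass to a subsequence along which it tends to infinity. Let $j=k+1$, let $p_j\in D$ attain the maximum, and set
$$\mu_j=e^{-u_n(p_j)/N},\qquad U_{n,j}(y)=u_n(p_j+\mu_jy)+N\ln\mu_j,\qquad f_{n,j}(y)=V_n(p_j+\mu_jy)\,e^{U_{n,j}(y)} .$$
Then $-QU_{n,j}=f_{n,j}$, $U_{n,j}(0)=0$, and $L_n:=d_k(p_j)/\mu_j\to\infty$. Since $d_k\le8$ on $D$, we have $\mu_j\to0$. Hence $u_n(p_j)\to\infty$, and $p_j\to0$ by (1).

The function $d_k$ is $1$-Lipschitz. So on any fixed ball, for large $n$, the maximality of $p_j$ gives
$$e^{U_{n,j}(y)}\le\Big(\frac{d_k(p_j)}{d_k(p_j+\mu_jy)}\Big)^N\le\Big(1-\frac{\rho(y)}{L_n}\Big)^{-N}=1+o(1).$$
By (6) applied to $1-U_{n,j}$, the sequence $U_{n,j}$ is locally uniformly bounded. It is therefore locally equicontinuous, and a subsequence converges locally uniformly in $\mathbb R^N$ to some $U_j\le0$. Fatou's lemma gives $\int e^{U_j}\le M$, and Lemma 1(i) gives $-QU_j=V(0)e^{U_j}$. By Lemma 2,
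$$f_{n,j}\to V(0)e^{U_j}\ \text{ locally uniformly},\qquad\int_{\mathbb R^N}V(0)e^{U_j}=m_* . \tag{12}$$

Let $i<j$ and $y_n=(p_j-p_i)/\mu_i$. Then
$$\rho(y_n)\,e^{U_{n,i}(y_n)/N}=\frac{\rho(p_j-p_i)}{\mu_j}\ge L_n\to\infty .$$
Since $U_{n,i}$ is locally uniformly bounded, it follows that $\rho(y_n)\to\infty$ as well. Thus
$$\frac{\rho(p_i-p_j)}{\mu_i+\mu_j}\to\infty\qquad(i\ne j). \tag{13}$$

For fixed $T$ and large $n$, the balls $B_{T\mu_j}(p_j)$ are therefore disjoint subsets of $B_1$. If $k$ points have been chosen, letting $n\to\infty$ and then $T\to\infty$ gives $km_*\le\alpha$, by (12). So the selection stops after $\ell$ points, for some $\ell\ge1$. This means that, for some $K$ independent of $n$,
$$d_\ell^Ne^{u_n}\le K\quad\text{in }D. \tag{14}$$

### Step 2. An integrable majorant on each Voronoi cell

Partition $B_1$ into $\ell$ cells by assigning each point to the nearest $p_j$, taking the smallest index in case of a tie. Write the $j$-th cell as $p_j+\mu_jW_{n,j}$. We claim that there are $C,\varepsilon>0$ such that, for all $j$ and all large $n$,
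$$e^{U_{n,j}(y)}\le C\,(1+\rho(y))^{-N-\varepsilon}\qquad\text{for all }y\in W_{n,j}. \tag{15}$$

Since $N^2/(N-1)>N+1$, by (12) we can fix $T\ge1$ such that, for all $j$ and all large $n$,
$$\int_{B_T}f_{n,j}>N\kappa(N+1)^{N-1},\qquad U_{n,j}\le1\ \text{ on }\overline B_{2T},\qquad\rho(p_j)\le\tfrac12. \tag{16}$$
Fix such $n$ and $j$. Let $y\in W_{n,j}$ and $s=\rho(y)$. By (16), we need only consider $s>2T$. The constants below do not depend on $n$ or $y$.

Let $z_i=(p_i-p_j)/\mu_j$ be the rescaled concentration points. Then $z_j=0$, and $\rho(y-z_i)\ge s$ for all $i$ because $y\in W_{n,j}$. Since $\mu_js\le\frac32$, we have $p_j+\mu_jB_{2s}\subset D$. So (14) gives
$$e^{U_{n,j}(z)}\,\min_i\rho(z-z_i)^N\le K\qquad\text{for }z\in B_{2s}. \tag{17}$$

*A sphere and a segment that avoid all the points $z_i$.* Put $h=s/(16\ell)$. Choose $r\in[s/2,s]$ such that $|r-\rho(z_i)|\ge4h$ for every $i$. This is possible: the condition for $i=j$ is automatic, and the others exclude a set of length at most $8h(\ell-1)<s/2$. The set
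$$\Gamma=\partial B_r\cup\{ty:\tfrac12\le t\le1\}\subset\overline B_s$$
is connected and contains $y$. Its distance from every $z_i$ is at least $4h$. On the sphere this follows from the choice of $r$. On the segment it follows from $\rho(ty-z_i)\ge\rho(y-z_i)-s/2\ge s/2$.

*Harnack's inequality along $\Gamma$.* Let
$$g=1+\ln K-N\ln h-U_{n,j}.$$
By (17), on every ball $B_{2h}(z)$ with $z\in\Gamma$ we have $g\ge1$ and $|Qg|=f_{n,j}\le Ch^{-N}$. So (6) gives
$$\sup_{B_h(z)}g\le2H\inf_{B_h(z)}g\qquad(z\in\Gamma).$$
A maximal $h$-separated subset of $\Gamma$ has at most $J=(32\ell+1)^N$ points, by comparison of volumes. The balls of radius $h$ about these points cover $\Gamma$. Since $\Gamma$ is connected, any two of its points are joined by a chain of at most $J$ such balls, each meeting the next. Hence
$$g(y)\ge\varepsilon\max_\Gamma g,\qquad\varepsilon=(2H)^{-J}.$$

*Decay.* By (16) and Lemma 3 with $\gamma=N+1$,
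$$\min_{\partial B_r}U_{n,j}\le1-(N+1)\ln\frac s{2T}.$$
Since $h=s/(16\ell)$, this gives $\max_\Gamma g\ge\ln s-C$. Therefore
$$U_{n,j}(y)=1+\ln K-N\ln h-g(y)\le C-(N+\varepsilon)\ln s ,$$
which proves (15).

### Step 3. Conclusion

By (13), $\rho(z_i)\to\infty$ for $i\ne j$. So every fixed $y\in\mathbb R^N$ belongs to $W_{n,j}$ for all large $n$. By (12), (15) and dominated convergence,
$$\alpha=\lim_{n\to\infty}\int_{B_1}V_ne^{u_n}=\sum_{j=1}^\ell\lim_{n\to\infty}\int_{W_{n,j}}f_{n,j}=\ell\,m_* .$$
This proves (a).

The hypothesis of (b) is unchanged by our initial rescaling. Evaluating it at $p_j\to0$ gives $\rho(p_j)\le e^{M'/N}\mu_j$ for every $j$ and all large $n$. If $\ell\ge2$, then $\rho(p_1-p_2)\le e^{M'/N}(\mu_1+\mu_2)$, which contradicts (13). So $\ell=1$ and $\alpha=m_*$. This proves (b). ∎
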